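\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
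\newcommand{\Db}{\mathrm D^{b}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Kodaira fibres, stability conditions and spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the bricks in the derived category of an arbitrary non-multiple Kodaira fibre, including the non-reduced ones. It follows that autoequivalences act transitively on spherical objects, which answers a question of Polishchuk for these curves. We also find generators for the group of autoequivalences, and show that it accounts for all derived equivalences with other curves. The proofs take place in the $2$-Calabi--Yau category of objects supported on the central fibre of a smoothing, where we minimize the spread of the phases of an object over a space of stability conditions.
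\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Spherical objects on Kodaira fibres}

Kodaira fibres are the scheme-theoretic fibres of relatively minimal complex elliptic surfaces. In this paper they are always non-multiple. Such a fibre $F$ is a Gorenstein curve of arithmetic genus one with trivial dualizing sheaf. A perfect complex $P$ on $F$ is \emph{spherical} if $\RHom(P,P)\cong\CC\oplus\CC[-1]$. Polishchuk~\cite{Pol02} used spherical objects on singular curves of genus one to solve Yang--Baxter equations, and asked whether they form a single orbit under autoequivalences.

Burban--Kreu\ss ler~\cite{BK06} proved this for irreducible curves. Opper~\cite{Opp20} proved it for the cycles $\mathrm I_n$, by modelling objects with curves on a punctured torus. Both papers also determine the autoequivalence group; see the introduction of~\cite{Ara25} for a recent account. Our main interest is in the non-reduced fibres $\mathrm I_n^*$, $\mathrm{IV}^*$, $\mathrm{III}^*$ and $\mathrm{II}^*$, although the proofs treat all types together. Two things make these fibres harder:
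\begin{enumerate}
\item \emph{No model} of the indecomposable objects by curves is available.
\item \emph{Serre duality fails} for the points of a multiple component, since they are not perfect complexes.
\end{enumerate}

We call an object $E$ of a triangulated category a \emph{brick} if $\Hom(E,E)=\CC$ and $\Hom(E,E[j])=0$ for $j<0$. Spherical objects and skyscraper sheaves are bricks. Let $G_F$ be the group of autoequivalences of $\Db(F)$ generated by
\begin{itemize}
\item the shift, line bundles and automorphisms of $F$,
\item the spherical twist along $\cO_F$, and
\item if $F$ is reducible, the half-spherical twists of Karube~\cite{Kar23} and Arai~\cite{Ara23} along the line bundles $\cO_C(a)$ on its reduced components.
\end{itemize}

\begin{theorem}[Theorem~\ref{thm:fibre}, Corollary~\ref{cor:spherical}]\label{intro:main}
Let $F$ be a Kodaira fibre. Every brick in $\Db(F)$ lies in the $G_F$-orbit of a skyscraper sheaf $\cO_x$ or, if $F$ is reducible, of a sheaf $\cO_C(a)$. Every spherical object lies in the $G_F$-orbit of $\cO_F$.
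\end{theorem}

\begin{example}
A fibre of type $\mathrm{II}^*$ has nine components, and only one of them has multiplicity one. Theorem~\ref{intro:main} says that every spherical object can be moved to a smooth point of that component. This includes the simple vector bundles of any rank.
\end{example}

\subsection{Bricks from one-parameter deformations}

Our starting point is an idea of Christ--Haiden--Qiu~\cite{CHQ24}, which builds on Haiden~\cite{Hai21}. They deform the Fukaya category of a surface over $\mathbf k[[t]]$, with $|t|=2-n$, and pass to the objects supported on the central fibre. The resulting category is often $n$-Calabi--Yau. The counit of the base change adjunction has the shift $[n]$ as its cone, and for $n\geq 3$ this lets them transfer stability conditions.

We use this mechanism with $n=2$, and in the opposite direction. We regard $i\colon F\to S$ as the central fibre of an elliptic surface. The category $\cD$ of objects on $S$ supported on $F$ is $2$-Calabi--Yau, so it has the duality that $\Db(F)$ lacks. The transfer theorem of~\cite{Hai21} does not cover $n=2$, but the shape of the counit still shows that $i_*$ preserves bricks. Theorem~\ref{intro:main} is then a consequence of the following.

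\begin{theorem}[Theorem~\ref{thm:surface}]\label{intro:surface}
Let $\Gamma$ be a connected union of components of $F$, and let $E$ be a brick on $S$ supported on $\Gamma$. A product of spherical twists along line bundles on $(-2)$-curves in $\Gamma$, and their inverses, sends $E$ to a shift of a stable sheaf.
\end{theorem}

For chains and cycles of $(-2)$-curves, related results are due to Ishii--Uehara~\cite{IU05}, Ishii--Ueda--Uehara~\cite{IUU10} and Uehara~\cite{Ueh16}. They rely on a description of sheaves that is special to type $A$.

We instead reduce the difference between the largest and smallest phase of $E$. This strategy goes back to Bayer--Bridgeland~\cite{BB17}, Bapat--Deopurkar--Licata~\cite{BDL23} and Hara--Wemyss~\cite{HW22}. In our setting phases accumulate, so the difficulty is termination. There are three ingredients.
\begin{enumerate}
\item An affine configuration of stable objects of one phase behaves like a closed point in the theory of supports. This lets us turn a non-terminating sequence of twists into a useful deformation of the stability condition (Section~\ref{sec:local}). Limits of simple tilts in affine type also appear in Baumann--Kamnitzer--Tingley~\cite{BKT14} and Shimpi~\cite{Shi25}.
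\item Semistable objects of isotropic class and different slopes are never orthogonal. The Euler form of $\cD$ cannot see this, and we prove it by lifting to a flat family over $\CC[[t]]$ (Section~\ref{sec:lift}).
\item With the heart fixed, minimizing the spread of the slopes is a linear programme. Its optimality conditions produce the isotropic classes to which (1) and (2) apply (Section~\ref{sec:global}).
\end{enumerate}

\subsection{Autoequivalences and derived partners}

Since Theorem~\ref{intro:main} also covers objects that are not perfect, it can be applied to the images of all points under an equivalence.

\begin{theorem}[Theorem~\ref{thm:equiv}]\label{intro:equiv}
Let $F'$ be a complex projective scheme without zero-dimensional associated points, and $\Psi\colon\Db(F')\to\Db(F)$ an exact $\CC$-linear equivalence. Then $\Psi$ is the composite of the pushforward along an isomorphism $F'\to F$ with an element of $G_F$. In particular, $G_F$ is the full group of autoequivalences of $\Db(F)$.
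\end{theorem}

For reduced curves of genus one, the absence of non-trivial Fourier--Mukai partners was shown by L\'opez Mart\'in~\cite{LM14}.

\subsection{Open problems}

Polishchuk's question also makes sense for curves that do not lie on a smooth surface, such as $m\geq4$ lines through an elliptic $m$-fold point. We do not treat these. We also do not determine the relations in $G_F$, nor whether the component of the space of stability conditions on $\Db(F)$ described in~\cite{Kar23} is the only one.

\subsection{Notation}
\begin{itemize}
\item $\Db(-)$ is the bounded derived category of coherent sheaves. Functors are derived.
\item $T_M$ is the twist along a spherical object $M$, see~\cite{ST01}.
\item Objects $X,Y$ are \emph{orthogonal} if $\RHom(X,Y)=0$.
\item For a stability condition $\sigma=(Z,\cP)$, the extreme phases of $X$ are $\phi^\pm_\sigma(X)$. The objects with all phases in an interval $I$ form $\cP(I)$.
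\item $r_\theta=\im(e^{-i\pi\theta}Z)$ for $\theta\in\RR$.
\end{itemize}

\section{The thickened fibre}

In this section we introduce the $2$-Calabi--Yau category and its stability conditions. The description of the chambers follows the arguments of Bridgeland for K3 surfaces~\cite{Bri08}; compare~\cite{IUU10,Kar23}.

\subsection{The base change adjunction}

Let $\pi\colon S\to B$ be a relatively minimal projective elliptic surface with fibre $i\colon F\to S$ over $0\in B$, and let $t$ be a local parameter at $0$. Choose a smooth very ample curve in $S$ that meets $F$ transversally at a smooth point. Base change along this curve is \'etale at that point, so we may assume that $\pi$ has a section. By the canonical bundle formula, $K_S$ is trivial near $F$.

\begin{lemma}\label{lem:push}
The functor $i_*\colon\Db(F)\to\Db(S)$ sends bricks to bricks, and orthogonal objects to orthogonal objects.
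\end{lemma}

\begin{proof}
As $F$ is cut out by $t$, the counit fits into a triangle $E[1]\to i^*i_*E\to E\to E[2]$. Both claims follow from the resulting exact sequence
\begin{equation}\label{eq:counit}
\Hom^{j-2}_F(E,E')\to\Hom^j_F(E,E')\to\Hom^j_S(i_*E,i_*E')\to\Hom^{j-1}_F(E,E').\qedhere
\end{equation}
\end{proof}

If $F$ is reducible, its components $C$ are $(-2)$-curves and the sheaves $\cO_C(a)$ are spherical on $S$. By~\cite[Theorem 1.2]{Ara23}, there are autoequivalences $\bar T_{C,a}$ of $\Db(F)$, the \emph{half-spherical twists}, with
\begin{equation}\label{eq:half}
i_*\circ\bar T_{C,a}\cong T_{\cO_C(a)}\circ i_*.
\end{equation}
The functor $i_*$ is t-exact, conservative, and fully faithful on sheaves. So if $i_*E\cong i_*E'[n]$ for a sheaf $E'$, then $E\cong E'[n]$.

\subsection{Stability conditions}

Until the end of Section~\ref{sec:global}, fix a connected union $\Gamma$ of components of $F$. We speak of the \emph{elliptic case} if $\Gamma$ is the whole support of $F$, and of the \emph{Dynkin case} otherwise. Let $\cD\subset\Db(S)$ consist of the objects supported on $\Gamma$. Serre duality gives $\Hom(X,Y[j])\cong\Hom(Y,X[2-j])^\vee$ in $\cD$. Let $\Br$ be the group generated by the twists $T_{\cO_C(a)}$ for $(-2)$-curves $C\subset\Gamma$.

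An object $X$ has a class $[X]=(c_1(X),\chi(X))$ in $N=\bigoplus_{C\subset\Gamma}\ZZ C\oplus\ZZ$, and
\[
\chi(X,Y)=-c_1(X)\cdot c_1(Y).
\]
By Zariski's lemma this even form is positive semi-definite. Its radical $N_0$ is generated by $\pt=(0,1)$ and, in the elliptic case, by $[\cO_F]=(F,0)$. Twists act on $N$ by reflections, so $\Br$ fixes $N_0$ pointwise.

A \emph{root} is a class $v$ with $\chi(v,v)=2$. Let $\Delta$ be the union of $N_0$ and the set of roots. It consists of finitely many cosets of $N_0$. A stable object $X$ satisfies $\chi(X,X)=2-\dim\Ext^1(X,X)$. Hence its class lies in $\Delta$, and is a root precisely if $X$ is spherical.

We consider the affine space $\Aff$ of central charges
\[
Z(D,n)=-n+\beta\cdot D+i\,\omega\cdot D,
\]
where $\beta$ and $\omega$ are real linear forms, subject to $\beta\cdot F=0$ and $\omega\cdot F=1$ in the elliptic case. It is modelled on $\Hom(N/N_0,\CC)$. All $Z\in\Aff$ agree on $N_0$ and are injective on $N_0\otimes\RR$, so $Z(\Delta)$ is discrete. Let $\Aff^\circ\subset\Aff$ consist of the charges that vanish on no root.

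Stability conditions~\cite{Bri07} are required to have the support property with respect to $N$. We use the following standard consequences without comment. Each $\cP(\phi)$ has finite length, stability of an object is an open condition, and $\phi^\pm$ are continuous. The subobjects of a given $X\in\cP(\phi)$ have finitely many classes. For $\sigma'$ close enough to $\sigma$, the Harder--Narasimhan and Jordan--H\"older filtrations of $X$ for $\sigma'$ consist of such subobjects.

\begin{lemma}\label{lem:cover}
The stability conditions with charge in $\Aff^\circ$ form a covering space of $\Aff^\circ$. Along a path on which $r_\theta$ is constant, $\cP(I)$ is constant for every interval $I$ with endpoints in $\theta+\ZZ$.
\end{lemma}

\begin{proof}
For $Z\in\Aff^\circ$ there is a constant $c$ with $\|v\|\leq c\,|Z(v)|$ for all $v\in\Delta$. Thus all stability conditions over $Z$ satisfy the support property with the same constant. By the deformation theorem~\cite{Bri07,Bay19}, they all deform over the same ball around $Z$. This gives the first claim.

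Now let $\sigma_s$ be a path with $r_\theta$ constant. The set of $s$ with $\phi^-_{\sigma_s}(X)>\theta$ is open. At a boundary point, $X$ has a non-zero map to a stable object $M$ of phase $\theta$. But $M$ stays stable of phase $\theta$ for nearby $s$, a contradiction. So $\cP(>\theta)$ is constant, and dually so is $\cP(<\theta)$. These determine the other subcategories.
\end{proof}

\subsection{Chambers}

A \emph{wall} in $\Aff$ is a hyperplane on which $\im Z$ vanishes on some root $\alpha$. A point of it is \emph{general} if the only roots killed by $\im Z$ are $\pm\alpha+\ZZ\,\pt$. The walls are locally finite. A \emph{chamber} is a connected component of the space of stability conditions whose charge lies on no wall.

Suppose that $\omega\cdot C>0$ for all $C\subset\Gamma$; we write $\omega>0$. Then $Z$ defines a stability condition with heart $\Coh_\Gamma(S)$, namely stability for the slope $(n-\beta\cdot D)/(\omega\cdot D)$. Let $U$ be the set of these stability conditions.

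\begin{lemma}\label{lem:U}
If $\omega>0$ and all $\cO_x$, $x\in\Gamma$, are stable of phase $1$, then $\sigma\in U$. The set $U$ is a chamber. An object of class $\pt$ that is stable at one point of a chamber is stable throughout it.
\end{lemma}

\begin{proof}
Let $X$ be stable with phase in $(0,1]$, and not a skyscraper sheaf. Then $\Hom(X,\cO_x[j])=0$ for $j<0$, so $X$ has no cohomology in positive degrees. Let $a$ be its lowest degree and $x$ a point of the support of $\mathcal H^a(X)$. This sheaf has depth at most one at $x$, so $\Hom(\cO_x,X[a+j])\neq0$ for $j=0$ or $j=1$. Stability forces $a+j\geq1$. Hence $X$ is a sheaf, and $\cP(0,1]=\Coh_\Gamma(S)$.

In a chamber, the stable factors of a semistable object of class $\pt$ have $\im Z=0$, so their classes are positive multiples of $\pt$. Such an object is therefore stable. This proves the last claim. The convex region $\omega>0$ is a component of the complement of the walls, and the two other claims show that $U$ is a chamber over it.
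\end{proof}

\begin{definition}
$\Sigma$ is the connected component containing $U$ of the covering space in Lemma~\ref{lem:cover}.
\end{definition}

\begin{proposition}\label{prop:chambers}
Every chamber in $\Sigma$ has the form $bU$ with $b\in\Br$. If $\sigma\in\Sigma$ lies over a general point of a wall, then every spherical $\sigma$-stable object of phase $1$ is a shift of some $b(\cO_C(a))$.
\end{proposition}

\begin{proof}
Any two chambers are joined by a path crossing walls at general points. It thus suffices to study a general boundary point $\sigma$ of $U$. There $\omega\cdot C=0$ for one component $C$, and $a<\beta\cdot C<a+1$ for an integer $a$.

The objects $M=\cO_C(a)$ and $M'=\cO_C(a-1)[1]$ are stable on $U$, hence $\sigma$-semistable of phase $1$. We have $[M]+[M']=\pt$. The classes in $\Delta$ with negative real charge are
\[
[M]+k\,\pt,\qquad [M']+k\,\pt,\qquad (k+1)\,\pt\qquad (k\geq0).
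\]
So $M$ and $M'$ are $\sigma$-stable. Any spherical stable object of phase $1$ has Euler pairing $2$ with one of them, and is therefore isomorphic to it. This gives the second claim for $\sigma$. It also shows that $\cO_x$ is $\sigma$-stable for $x\notin C$.

For $x\notin C$ we have $T_M\cO_x=\cO_x$. For $x\in C$ we have $\RHom(M,\cO_x)=\CC\oplus\CC[-1]$, so $T_M\cO_x$ is an extension
\[
0\to M'\to T_M\cO_x\to M\to0.
\]
It is indecomposable, so the extension does not split. Just across the wall, $M'$ has smaller phase than $M$, so $T_M\cO_x$ is stable there. By Lemma~\ref{lem:U}, all $T_M\cO_x$ are stable on the adjacent chamber, and this chamber is $T_MU$.
\end{proof}

\begin{proposition}\label{prop:stablespherical}
A spherical object $X$ that is stable for some $\sigma\in\Sigma$ is a shift of some $b(\cO_C(a))$, $b\in\Br$. In particular $T_X\in\Br$.
\end{proposition}

\begin{proof}
For $c\in\CC$ put $Z_c=Z+\frac12(c-Z(X))\chi(X,-)\in\Aff$, so that $Z_c(X)=c$. After perturbing $\sigma$, we may assume that no root other than $\pm[X]$ has its charge in $\RR\,Z(X)$, and that $Z_0$ is a general point of the wall $\im Z(X)=0$.

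Move $c$ along a ray from $Z(X)$ towards $0$. This keeps $r_{\phi(X)}$ constant and stays in $\Aff^\circ$, so $X$ remains stable by Lemma~\ref{lem:cover}. For small $|c|$, every class $v\in\Delta\smallsetminus\{0,\pm[X]\}$ has $|Z_c(v)|>|c|$. Hence $X$ cannot become strictly semistable while we rotate $c$ to the real axis. Now apply Proposition~\ref{prop:chambers}.
\end{proof}

\section{Reduction at a rational phase}\label{sec:local}

In this section we show how to push a brick off a phase that carries a radical class. The result is Proposition~\ref{prop:descent}.

\begin{definition}
A phase $\psi\in\RR$ is \emph{rational} if $Z(\delta)\in e^{i\pi\psi}\RR_{>0}$ for some $\delta\in N_0$. We always take $\delta$ primitive. This notion does not depend on $Z\in\Aff$.
\end{definition}

The rational phases are dense in the elliptic case, and are the integers in the Dynkin case. For rational $\psi$, the set $r_\psi(\Delta)$ is discrete.

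Fix $\sigma\in\Sigma$ and a rational phase $\psi$. \emph{Within this section we measure phases from $\psi$}, so that $\cP(\phi)$ stands for $\cP(\psi+\phi)$, and we write $r=r_\psi$. Let $\cA=\cP(-1,0]$. Then $r\leq0$ on $\cA$, with equality exactly on the Serre subcategory $\cP(0)$. The \emph{layers} $H_k(X)\in\cA$ of an object are its cohomology objects, indexed so that $H_k(X)[k]$ is the part of $X$ with phases in $(k-1,k]$.

\subsection{Blocks and supports}

Non-isomorphic stable objects $M,M'\in\cP(0)$ satisfy $\chi(M,M')=-\dim\Ext^1(M,M')$. Join them if this number is non-zero. A \emph{block} $\cC$ is a connected component of the resulting graph. Different blocks are orthogonal, so $\cP(0)$ is the direct sum of the extension closures $\cB$ of its blocks.

A stable object of radical class forms a block by itself. Any other block consists of spherical objects whose classes are distinct modulo $N_0$, so it is finite. Its Gram matrix is an indecomposable positive semi-definite Cartan matrix, hence of finite or affine type. We call $\cC$ \emph{affine} if
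\[
\sum_{M\in\cC}a_M[M]\in N_0\qquad\text{for some integers }a_M>0.
\]
This includes the single objects of radical class. The sum is then a positive multiple of $\delta$, and the classes of the members of $\cC$ are linearly independent.

\begin{lemma}\label{lem:support}
Let $\cC$ be an affine block and $X\in\cA$. If $\Hom(X,M)=0$ for all $M\in\cC$, then $X$ is orthogonal to $\cC$.
\end{lemma}

\begin{proof}
Let $X_0\subset X$ be the largest subobject in $\cB$, and $Y=X/X_0$. For $M\in\cC$ we have $\Hom(M,Y)=0=\Hom(Y,M)$, so $\chi(Y,M)=-\dim\Ext^1(Y,M)$. Since $\sum a_M\chi(Y,M)=0$, the object $Y$ is orthogonal to $\cC$. Thus $X=X_0\oplus Y$. Then $X_0$ has no simple quotient, so it vanishes.
\end{proof}

For $E$ not orthogonal to an affine block $\cC$, let $k(E)$ be the least integer $k$ such that $\Hom(E,M[k])\neq0$ for some $M\in\cC$.

\begin{lemma}\label{lem:extreme}
Let $E\in\cP(\leq m)$ be a brick that is not orthogonal to the affine block $\cC$, where $m\in\ZZ$. Then $k(E)\leq m$. If $M\in\cC$ satisfies both $\Hom(E,M[k(E)])\neq0$ and $\Hom(M[m],E)\neq0$, then $E\cong M[m]$.
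\end{lemma}

\begin{proof}
Let $k\leq m$ be least such that $H_k(E)$ has a non-zero map to a member of $\cC$. By Lemma~\ref{lem:support}, such a $k$ exists and the layers below it are orthogonal to $\cC$. Hence $k=k(E)$, and $\Hom(E,M[k])=\Hom(H_k(E),M)$.

Non-zero maps $E\to M[k]$ and $M[m]\to E$ therefore induce a surjection $H_k(E)\to M$ and an injection $M\to H_m(E)$. So the composite $E\to M[k]\to E[k-m]$ is non-zero. As $E$ is a brick, $k=m$ and the composite is invertible. Thus $E$ is a summand of $M[m]$.
\end{proof}

\subsection{Sequences of twists}

Fix an integer $m\geq0$. Given $E\in\cP(-1,m]$ and a spherical stable object $M\in\cP(0)$ with $\Hom(M[m],E)=0$, we call $E\mapsto T_M^{-1}E$ a \emph{move}. By Proposition~\ref{prop:stablespherical}, moves belong to $\Br$.

\begin{lemma}\label{lem:move}
A move preserves $\cP(-1,m]$. The kernel and cokernel of $H_0(T_M^{-1}E)\to H_0(E)$ are sums of copies of $M$.
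\end{lemma}

\begin{proof}
Use the long exact sequence of layers for the triangle
\[
T_M^{-1}E\to E\to\bigoplus_j\Hom(E,M[j])^\vee\otimes M[j].
\]
Only $0\leq j\leq m+1$ occur, because $\Hom(E,M[j])\cong\Hom(M[j-2],E)^\vee$. Moreover $H_0(E)\to\Hom(E,M)^\vee\otimes M$ is surjective, as $M$ is simple.
\end{proof}

From now on we argue by contradiction, and consider a brick $E$ with the following property.
\begin{equation}\tag{$*$}
\text{No object $bE$, $b\in\Br$, is stable for any stability condition in $\Sigma$.}
\end{equation}

\begin{proposition}\label{prop:limit}
Let $E\in\cP(-1,m]$ be a brick satisfying $(*)$, and $\cC$ a block of spherical objects. After finitely many moves, there is a real linear form $\eta$ on $N/N_0$ which is non-zero on some member of $\cC$ and satisfies $\eta(K)\leq0$ for all subobjects $K\subset H_m(E)$ lying in $\cP(0)$.
\end{proposition}

\begin{proof}
It suffices to find a non-zero form $\eta$ on the span of $\cC$ with the required inequalities for $K\in\cB$, and with $\eta(\delta)=0$ if $\cC$ is affine. Indeed, we then have $\eta=\chi(u,-)$ for some $u$ in the span, and this extension vanishes on $N_0$ and on the other blocks.

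If $\cC$ is of finite type, take $\eta=-1$ on its members. If $\cC$ is affine and orthogonal to $E$, any non-zero $\eta$ with $\eta(\delta)=0$ will do. So let $\cC$ be affine and not orthogonal to $E$. By Lemma~\ref{lem:extreme}, we may assume that $k=k(E)$ is maximal among all objects obtained from $E$ by moves at members of $\cC$.

For $M\in\cC$ we have $T_MM=M[-1]$, and for any other member $M'$ the object $T_MM'$ is the universal extension of $M'$ by copies of $M$. Hence $T_M\cB$ is the simple tilt of $\cB$ at $M$. It is generated by $M[-1]$ and the objects $Y\in\cB$ with $\Hom(M,Y)=0$. In particular, a move at $M$ does not decrease $k(E)$.

Put $E_0=E$. Given $E_{j-1}$, choose $M_j\in\cC$ with $\Hom(E_{j-1},M_j[k])\neq0$. By Lemma~\ref{lem:extreme} and $(*)$, we have $\Hom(M_j[m],E_{j-1})=0$. So $E_j=T_{M_j}^{-1}E_{j-1}$ is obtained by a move, and $k(E_j)=k$ by maximality. The process never stops. Write
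\[
g_j=T_{M_j}^{-1}\cdots T_{M_1}^{-1},\qquad \cB_j=g_j^{-1}\cB,\qquad Y_j=g_{j-1}^{-1}M_j .
\]
Then $\cB_j$ is the simple tilt of $\cB_{j-1}$ at $Y_j$.

We claim that $Y_j\in\cB$, and that $\cB_j$ lies in the extension closure of $\cB$ and $\cB[-1]$. By induction, $\cB_{j-1}$ is a tilt of $\cB$ at a torsion pair, so its simple object $Y_j$ lies in $\cB$ or in $\cB[-1]$. The second case is excluded by $\Hom(E,Y_j[k])\neq0$ and the definition of $k$. The claim about $\cB_j$ follows. Since $\Hom(Y_l,Y_j[-1])=0$, we also get $Y_j[-1]\in\cB_l$ for all $l\geq j$.

Let $\ell_j$ be the integral linear form on the span of $\cC$ that gives the length in $\cB_j$. We have $\ell_{j-1}(Y_j)>0>\ell_l(Y_j)$ for $l\geq j$. So the forms $\ell_j$ are pairwise distinct, and $\|\ell_j\|\to\infty$. On the other hand $\ell_j(\delta)=\ell_0(\delta)$, because $g_j$ fixes $\delta$. Along a subsequence, $-\ell_j/\|\ell_j\|$ therefore converges to a form $\eta\neq0$ with $\eta(\delta)=0$.

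Finally, let $K\subset H_m(E)$ lie in $\cB$. Then
\[
\Hom(Y_j,K)\subset\Hom(Y_j[m],E)=\Hom(M_j[m],E_{j-1})=0 .
\]
By induction $K\in\cB_j$ for all $j$. Hence $\ell_j(K)\geq0$, and $\eta(K)\leq0$.
\end{proof}

\subsection{Removing the top phase}

For a second stability condition $\sigma'$, we denote the corresponding data by $\cP'$, $\cA'$, $H'_k$ and $r'$, still measuring phases from $\psi$.

\begin{proposition}\label{prop:descent}
Let $E\in\cP[0,m]$ be a brick satisfying $(*)$. There are $b\in\Br$ and $\sigma'\in\Sigma$ such that
\begin{enumerate}
\item $bE\in\cP'(-1,m)$, and $r'$ vanishes on no root;
\item the original form $r$ is non-positive on $\cA'$, and $r(H'_0(bE))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The difference $r'-r$ factors through $N/N_0$, the set $\Delta/N_0$ is finite, and $r(\Delta)$ is discrete. So $\sigma$ has an open neighbourhood $\mathcal N$ on which $r'(v)$ has the same sign as $r(v)$, for all $v\in\Delta$ with $r(v)\neq0$. For $\sigma'\in\mathcal N$ it follows that $r\leq0$ on $\cA'$ and $r=0$ on $\cP'(0)$.

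Consider the pairs $(b,\sigma')\in\Br\times\mathcal N$ with
\[
bE\in\cP'(-1,m]\qquad\text{and}\qquad r(H'_0(bE))=0 .
\]
The pair $(1,\sigma)$ is one of them. The second condition survives moves, by Lemma~\ref{lem:move}. It also survives small perturbations of $\sigma'$, which change $H'_0(bE)$ only by subquotients of objects of $\cP'(0)$. Choose a pair for which $\ker r'$ contains as few roots modulo $\ZZ\delta$ as possible.

Suppose that $\cP'(0)$ has a block of spherical objects. Apply Proposition~\ref{prop:limit}, and replace $Z'$ by $Z'+i\varepsilon e^{i\pi\psi}\eta$ for small $\varepsilon>0$. This replaces $r'$ by $r'+\varepsilon\eta$. The inequalities for $\eta$ say that the largest phase of the object stays at most $m$. We obtain a pair with fewer roots in the kernel, a contradiction.

So every block of $\cP'(0)$ is a single object $M$ of radical class. If $\Hom(M[m],bE)\neq0$, Lemma~\ref{lem:extreme} gives $bE\cong M[m]$, contrary to $(*)$. Hence $bE\in\cP'(-1,m)$. After one more small perturbation, $r'$ vanishes on no root.
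\end{proof}

\section{Morphisms from flat lifts}\label{sec:lift}

In this section we are in the elliptic case. Radical classes pair to zero under the Euler form of $\cD$. On the generic fibre, however, they pair by a determinant. We recover this information by lifting over $\CC[[t]]$.

We use the following theorem of Bridgeland~\cite[Theorem 1.2 and \S4.2]{Bri98}. Let $a>0$ and $d$ be coprime, and let $L$ be a polarization of $S$ whose fibre degree is coprime to $d$. Then there is an elliptic surface $J\to B$ parametrizing $L$-stable sheaves $V_y$ on fibres of $\pi$, with $c_1(V_y)=aF$ and $\chi(V_y)=d$. It carries a tautological sheaf on $J\times_BS$, flat over $J$, which induces an equivalence $\Db(J)\to\Db(S)$.

\begin{proposition}\label{prop:hom}
Let $\sigma\in\Sigma$, and let $Q\in\cP(\phi')$ and $K\in\cP(\phi)$ be non-zero objects with classes in $N_0$. If $\phi'<\phi<\phi'+1$, then $\Hom(Q,K)\neq0$.
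\end{proposition}

\begin{proof}
Suppose that $\Hom(Q,K)=0$.

\medskip
\noindent\underline{\bf Step 1:} Reduction to sheaves.

Let $M$ be a stable quotient of $Q$ in $\cP(\phi')$. Then $\Hom(M,K)=0$, and $\Hom(K,M)=0$ by the order of the phases. As $\chi(M,K)=0$, the object $M$ is orthogonal to $K$. Hence the kernel of $Q\to M$ has no maps to $K$ either. By induction, all stable factors of $Q$ are orthogonal to $K$. Dually, all stable factors of $K$ are orthogonal to $Q$.

One of the two objects has non-integral phase. Call it $X$, and the other one $Y$. By Lemma~\ref{lem:cover}, we can deform $\sigma$ into a chamber without changing $\cP(\phi(X))$. Apply an element of $\Br$ and a shift. By Proposition~\ref{prop:chambers}, we may then assume that $\cP(\phi(X))$ is the category $\cW$ of sheaves $W\in\Coh_\Gamma(S)$ with
\[
\chi(W)=\beta'\cdot c_1(W),\qquad \chi(W')\leq\beta'\cdot c_1(W')\quad\text{for all }W'\subset W,
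\]
for some real linear form $\beta'$. After tensoring with a line bundle, $\beta'$ is positive on all components. The classes $[X]$ and $[Y]$ are still radical and not proportional, and the stable factors of $X$ are orthogonal to $Y$. Write $[X]$ as a multiple of $(aF,d)$, with $a,d>0$ coprime.

\medskip
\noindent\underline{\bf Step 2:} A sheaf $V_y$ orthogonal to $Y$.

Take $L$ to be $e$ times the section plus an integral combination of fibre components, where $e$ is large and coprime to $d$. By Zariski's lemma we can arrange that $L$ is ample, and that $\frac{d}{ae}L\cdot C$ is as close to $\beta'\cdot C$ as we like for all $C\subset F$.

A subsheaf $W'\subset V_y$ satisfies $\chi(W')\leq\frac d{ae}L\cdot c_1(W')$. For $y$ over $0\in B$, only finitely many cycles $c_1(W')$ occur, and $\chi(W')$ is an integer. So for a close enough approximation, all these $V_y$ lie in $\cW$.

Since the $V_y$ are the images of the points under an equivalence, some $V_y$ is not orthogonal to a given stable factor of $X$. This $y$ lies over $0$. If $M\in\cW$ is stable and not a factor of $X$, then $\chi(X,M)=0$ shows that $M$ is orthogonal to all stable factors of $X$. As $V_y$ is indecomposable, all its stable factors are therefore factors of $X$. Hence $V_y$ is orthogonal to $Y$.

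\medskip
\noindent\underline{\bf Step 3:} Lifting $V_y$.

Let $R=\CC[[t]]$ be the completed local ring of $B$ at $0$. Choose an integral curve in $\operatorname{Spec}\widehat\cO_{J,y}$ on which $t\neq0$. It is finite and flat over $R$, say of degree $n$. Restricting the tautological sheaf to it and pushing forward, we obtain an $R$-flat coherent sheaf $\cV$ on $S\times_B\operatorname{Spec}R$. The quotient $\cV/t\cV$ is an iterated extension of $n$ copies of $V_y$.

By Step 2 we have $\RHom(\cV/t\cV,Y)=0$. So $t$ acts invertibly on the cohomology of $\RHom(\cV,Y)$. It also acts nilpotently, as $Y$ is supported on $F$. Hence $\RHom(\cV,Y)=0$.

On the other hand, $\chi(\cV,\cO_x)=na$, and $\chi(\cV,\cO_F)=-\chi(\cV|_F)=-nd$ by Serre duality on $F$. By Riemann--Roch, $\chi(\cV,-)$ factors through $N$. Writing $[Y]=(a'F,d')$, we get
\[
\chi(\cV,Y)=n(ad'-a'd)\neq0 ,
\]
a contradiction.
\end{proof}

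\section{Bricks from stability conditions}\label{sec:global}

In this section we prove Theorem~\ref{intro:surface}. Phases are again measured from $0$. Let $E\in\cD$ be a brick satisfying $(*)$, and let $m\geq0$ be the least value of
\[
\lfloor\phi^+_\sigma(bE)-\phi^-_\sigma(bE)\rfloor,\qquad b\in\Br,\ \sigma\in\Sigma .
\]
We freely replace $E$ by any $bE$.

\subsection{A linear programme}

\begin{proposition}\label{prop:LP}
Let $\theta$ be rational and $\sigma\in\Sigma$. Suppose that $r_\theta$ vanishes on no root and that $E\in\cP(\theta,\theta+m+1)$. Let $E^-$ be the part of $E$ with phases in $(\theta,\theta+1)$. Then:
\begin{enumerate}
\item there are $\sigma'\in\Sigma$ and a rational phase $\psi$ with $E\in\cP'[\psi,\psi+m]$;
\item in the heart $\cP(\theta,\theta+1]$, some power of $E^-$ has a quotient whose class lies in $N_0$ and has $r_\theta>0$.
\end{enumerate}
\end{proposition}

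\begin{proof}
Write $r=r_\theta$ and $\mathcal H=\cP(\theta,\theta+1]$. Let $E^+[m]$ be the part of $E$ with phases in $(\theta+m,\theta+m+1)$. By minimality of $m$, both $E^\pm\in\mathcal H$ are non-zero.

A non-zero map from a quotient $Q$ of $E^-$ to a subobject $K$ of $E^+$ gives a map $E\to E[-m]$ that is non-zero on cohomology. As $E$ is a brick,
\begin{equation}\label{eq:vanish}
\Hom(Q,K)=0,\qquad\text{unless $m=0$ and $Q=K=E$.}
\end{equation}

\medskip
\noindent\underline{\bf Step 1:} The optimum.

For $v\in\Hom(N/N_0,\RR)$ let $Z_v=Z-e^{i\pi\theta}v$. These charges lie in $\Aff^\circ$ and have the same $r$. By Lemma~\ref{lem:cover} they lift to a family $\sigma_v\in\Sigma$, with the same $\mathcal H$ and the same $E^\pm$. Phases in $(\theta,\theta+1)$ are ordered by the slope
\[
\mu_v=-\frac{\re(e^{-i\pi\theta}Z_v)}{r}=\mu_0+\frac vr .
\]
Let $h^+(v)$ be the largest Harder--Narasimhan slope of $E^+$, and $h^-(v)$ the smallest one of $E^-$.

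Every non-zero $K\subset E^+$ has $\mu_v(K)\leq h^+(v)$, with equality for a $\sigma_v$-stable subobject $K_v$. The classes of the $K_v$ lie in $\Delta$ and satisfy $0<r\leq r(E^+)$. So they form finitely many cosets of $N_0\cap\ker r$. Within one coset, the functions $w\mapsto\mu_w(K_v)$ differ by a discrete set of constants that is bounded above. Hence $h^+$ is the maximum of finitely many affine functions $w\mapsto\mu_w(K_i)$, with $K_i\subset E^+$. Dually, $h^-$ is the minimum of finitely many functions $w\mapsto\mu_w(Q_j)$, with $Q_j$ a quotient of $E^-$.

The function $f=h^+-h^-$ is non-negative, since otherwise $\phi^+(E)-\phi^-(E)<m$. Being convex and piecewise linear with finitely many pieces, it attains its minimum. We replace $\sigma$ by a minimizer, so that the minimum is at $v=0$.

\medskip
\noindent\underline{\bf Step 2:} The minimum is zero.

Keep only the $K_i$ of slope $h^+(0)$ and the $Q_j$ of slope $h^-(0)$. They are semistable. By optimality, the convex hull of the vectors $[K_i]/r(K_i)$ meets that of the vectors $[Q_j]/r(Q_j)$ in $(N/N_0)\otimes\RR$. Since the classes are integral, there are non-zero direct sums $K$ of copies of the $K_i$, and $Q$ of copies of the $Q_j$, with $[K]\equiv[Q]$ modulo $N_0$.

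Suppose that $f(0)>0$. Then $\Hom(K,Q)=0$ by the order of the slopes, and $\Hom(Q,K)=0$ by~\eqref{eq:vanish}. Therefore
\[
\chi(K,K)=\chi(Q,K)=-\dim\Ext^1(Q,K)\leq0 .
\]
So $[K]$ and $[Q]$ lie in $N_0$. In the Dynkin case this contradicts $r(K)>0$. In the elliptic case it contradicts Proposition~\ref{prop:hom}. Hence $f(0)=0$, that is, $\phi^-(E)=\psi$ and $\phi^+(E)=\psi+m$ for some $\psi\in(\theta,\theta+1)$.

\medskip
\noindent\underline{\bf Step 3:} A radical class at the extreme phase.

Let $A^-$ and $A^+[m]$ be the extreme Harder--Narasimhan factors of $E$, so that $A^\pm\in\cP(\psi)$. Let $\cK$ be the set of non-zero subobjects of $A^+$, and $\cQ$ the set of non-zero quotients of $A^-$, both taken in $\cP(\psi)$. If $m=0$, we omit $E$ itself from both sets; they stay non-empty by $(*)$. By~\eqref{eq:vanish}, there are no maps from $\cQ$ to $\cK$.

Suppose that a linear form $\eta$ is negative on $\cK$ and positive on $\cQ$. Add to it a real combination of $\re Z$ and $\im Z$, so that it vanishes on $N_0$. On $\cP(\psi)$ this changes $\eta/|Z|$ only by a constant. For the charge $Z+i\varepsilon e^{i\pi\psi}\eta$ with small $\varepsilon>0$, every member of $\cK$ then has smaller phase than every member of $\cQ$. If $m\geq1$, this contradicts the minimality of $m$. If $m=0$, it makes $E$ stable, contrary to $(*)$.

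So no such $\eta$ exists. As only finitely many classes are involved, some non-zero sum of members of $\cK$ has the same class as a sum of members of $\cQ$. Consider all pairs $(K,Q)$ of non-zero objects of $\cP(\psi)$ with $[K]=[Q]$, where $K$ is a subobject of a sum of members of $\cK$ and $Q$ is a quotient of a sum of members of $\cQ$. They all satisfy $\Hom(Q,K)=0$. Choose one with $|Z(K)|$ minimal.

A non-zero map $K\to Q$ is not invertible, since $\Hom(Q,K)=0$. Its kernel and cokernel would thus form a smaller pair. So $\Hom(K,Q)=0$, and $\chi(Q,Q)=\chi(Q,K)\leq0$. Hence $[Q]\in N_0$. This shows that $\psi$ is rational, and $Q$ is the quotient required in (2).
\end{proof}

\subsection{The classification on the surface}

\begin{theorem}\label{thm:surface}
For every brick $E\in\cD$ there are $b\in\Br$ and $\sigma\in U$ such that $bE$ is $\sigma$-stable. In particular $[E]\in\Delta$. If $[E]$ is a root, $b$ can be chosen so that $bE$ is a shift of some $\cO_C(a)$. If $[E]\in\ZZ\,\pt$, then $bE$ is a shift of some $\cO_x$.
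\end{theorem}

\begin{proof}
Suppose that $(*)$ holds, and choose $\sigma$ with $\phi^+_\sigma(E)-\phi^-_\sigma(E)<m+1$. We first arrange that $E\in\cP[\psi,\psi+m]$ for a rational $\psi$.

In the elliptic case, choose a rational $\theta$ with $E\in\cP(\theta,\theta+m+1)$. Perturb $\sigma$ so that $r_\theta$ vanishes on no root, and apply Proposition~\ref{prop:LP}(1).

In the Dynkin case, choose $\theta\notin\ZZ$ such that $E\in\cP(\theta,\theta+m+1)$ and $r_\theta$ vanishes on no root. Scale $\omega$ to zero, adjusting $\beta$ so that $r_\theta$ stays constant. By Lemma~\ref{lem:cover}, $E$ remains in $\cP(\theta,\theta+m+1)$. At the end all phases are integers, and we take $\psi=\lceil\theta\rceil$.

Now let $b$ and $\sigma'$ be given by Proposition~\ref{prop:descent}. Proposition~\ref{prop:LP} applies to $bE$ and $\sigma'$ with $\theta=\psi-1$. Its heart is $\cA'$, and $(bE)^-$ is a quotient of $H'_0(bE)$. So some power of $H'_0(bE)$ has a quotient $Q$ in $\cA'$ with $[Q]\in N_0$ and $r'_\psi(Q)\neq0$.

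But $r_\psi$ is non-positive on $\cA'$ and vanishes on $H'_0(bE)$, so $r_\psi(Q)=0$. Since $r_\psi=r'_\psi$ on $N_0$, this is a contradiction.

Hence some $bE$ is stable on a non-empty open subset of $\Sigma$. By Proposition~\ref{prop:chambers}, after changing $b$, this subset meets $U$. The statement for roots is Proposition~\ref{prop:stablespherical}. For $\sigma\in U$, the stable objects with class in $\ZZ\,\pt$ are the shifts of skyscraper sheaves.
\end{proof}

\section{Transfer to the central fibre}

We return to $\Db(F)$ and prove Theorems~\ref{intro:main} and~\ref{intro:equiv}. The class of $E\in\Db(F)$ is by definition that of $i_*E$, in the lattice $N$ of the elliptic case.

\subsection{Bricks and spherical objects}

\begin{theorem}\label{thm:fibre}
Let $E\in\Db(F)$ be a brick. Then either $[E]$ is a root and $E$ lies in the $G_F$-orbit of some $\cO_C(a)$, or $[E]\in N_0$ and $E$ lies in the $G_F$-orbit of some $\cO_x$.
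\end{theorem}

\begin{proof}
By Lemma~\ref{lem:push}, Theorem~\ref{thm:surface} applies to $i_*E$, so $[E]\in\Delta$. By~\eqref{eq:half}, each $b\in\Br$ is induced by a product $\bar b$ of half-spherical twists and their inverses, with $i_*\bar b\cong b\,i_*$. If $[E]$ is a root, we conclude that $\bar bE$ is a shift of $\cO_C(a)$ for a suitable $b$.

Now let $[E]=(kF,n)$, and choose a smooth point $p\in F$. The twist $T_{\cO_F}$ and the line bundle $\cO_F(p)$ act on such classes by
\[
(k,n)\mapsto(k-n,n)\qquad\text{and}\qquad(k,n)\mapsto(k,n+k).
\]
These generate $\mathrm{SL}_2(\ZZ)$. After applying an element of $G_F$ we may therefore assume that $k=0$. Theorem~\ref{thm:surface} then shows that some $\bar bE$ is a shift of a skyscraper sheaf.
\end{proof}

\begin{corollary}\label{cor:spherical}
Every spherical object on $F$ lies in the $G_F$-orbit of $\cO_F$.
\end{corollary}

\begin{proof}
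A spherical object $P$ is a brick, and~\eqref{eq:counit} gives $\chi(i_*P,i_*P)=0$. So $P$ lies in the orbit of some $\cO_x$. Equivalences preserve perfect complexes, which are the objects having finite-dimensional total $\Ext$ to every object. Hence $x$ is a smooth point of $F$, and $T_{\cO_F}(\cO_x)\cong\cO_F(-x)[1]$ is a shifted line bundle.
\end{proof}

\subsection{Equivalences}

By a theorem of Lunts--Orlov~\cite{LO10}, if $F'$ is a projective scheme without zero-dimensional associated points, then every exact $\CC$-linear equivalence $\Db(F')\to\Db(F)$ is an integral functor with kernel in $\Db(F'\times F)$. The fibre $F$ is itself such a scheme.

\begin{theorem}\label{thm:equiv}
For every such equivalence $\Psi$ there are $g\in G_F$ and an isomorphism $f\colon F'\to F$ with $g\circ\Psi\cong f_*$.
\end{theorem}

\begin{proof}
The scheme $F'$ has positive dimension, and it is connected because $\Db(F)$ is indecomposable. For a line bundle $L$ on $F$, the number $\chi(L,\Psi\cO_x)$ is the rank of the perfect complex $\Psi^{-1}L$ at $x$, so it does not depend on $x$. These numbers determine the class $v=[\Psi\cO_x]$, which is thus independent of $x$ as well. Distinct points are orthogonal, so $\chi(v,v)=0$ by Lemma~\ref{lem:push}. By Theorem~\ref{thm:fibre}, we may assume that $\Psi$ sends at least one point to a point. Then $v=\pt$.

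Let $\Omega(\Psi)$ be the set of closed points $x\in F'$ such that $\Psi\cO_x$ is a shifted skyscraper sheaf. Near such a point the kernel is a shifted sheaf, flat over $F'$, with fibres of length one; see~\cite[Lemma 4.3]{Bri99}. So $\Omega(\Psi)$ is open, and the shift is locally constant on it.

Suppose that $x\notin\Omega(\Psi)$. The brick $\Psi\cO_x$ has connected support $\Gamma$. By orthogonality, $\Gamma$ contains none of the points that are images of points of $\Omega(\Psi)$. In particular it is a proper subset of $F$. It is not a single point, since a brick on $S$ supported at a point is a shifted skyscraper sheaf~\cite[Lemma 4.5]{Huy06}.

We may therefore apply the Dynkin case of Theorem~\ref{thm:surface} to $\Gamma$. It gives a product $\bar b$ of half-spherical twists along components of $\Gamma$, and their inverses, with $x\in\Omega(\bar b\Psi)$. These twists fix every $\cO_y$ with $y\notin\Gamma$. So $\Omega(\bar b\Psi)$ strictly contains $\Omega(\Psi)$.

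As $F'$ is noetherian, finitely many such steps lead to $\Omega(\Psi)=F'$. After a shift, the kernel is then a line bundle $L'$ on the graph of a morphism $f\colon F'\to F$, and $\Psi\cong f_*(L'\otimes-)$. The map $f$ is injective on points, hence finite. So $f_*$ is an equivalence $\Coh(F')\to\Coh(F)$, its unit $\cO_F\to f_*\cO_{F'}$ is invertible, and $f$ is an isomorphism. Finally we absorb $L'$ into $g$.
\end{proof}

\end{document}
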